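\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheoremstyle{quoted}{3pt}{3pt}{\itshape}{\parindent}%
{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{quoted}
\newtheorem*{Quoted}{}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\ord}{\mathrm{ord}}

\title{Exact Forms and Pathological Surfaces of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Liedtke showed that in characteristic $2$ there are unbounded families
  of surfaces of general type with inseparable canonical maps, with very
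  non-reduced Picard schemes, and with global vector fields.
  We give short proofs of these theorems from explicit equations, without
  quotients by foliations.
  The argument for Picard schemes needs no analysis of singularities and
  works in every positive characteristic.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

Hodge theory and the Bogomolov--Miyaoka--Yau inequality put strong
restrictions on complex surfaces of general type.
Since the examples of Igusa, Serre, Mumford and Raynaud it has been clear
that many such restrictions disappear in positive characteristic.
Liedtke \cite{li1} proved that they fail in unbounded families.
He divides a product of curves by a rational vector field, resolves the
singularities of this vector field, and then studies the Hodge numbers of
the quotient through exact sequences of cotangent sheaves.
\medskip

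In this article we reprove the three results named in the abstract of
\cite{li1}, together with the other existence theorems stated in its
introduction.
(Its results on spectral sequences and on arithmetic are not treated.)
Apart from a family of double planes, our surfaces are given by
$$
  z^p\,=\,u\,+\,t\,a(t)^p ,
$$
where $u$ is a function on a curve $C$ such that $du$ is regular, and $a$
is a polynomial.
On such a surface we have $du=-a^p\,dt$.
Hence $t^j\,dt$ has a second expression, which shows that it has no pole
at $t=\infty$ for $j\leq p\deg a$.
This gives many global $1$-forms, and the locally exact ones among them
give many classes in $H^1(\OO)$.
The vector field is $a\,\partial/\partial z$.
Let us go through the results.
\medskip

The canonical map of a curve is never inseparable.
For surfaces, one explicit double plane in each degree gives the following.

\begin{Quoted}[Theorem \ref{canonical}]
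  Let $p=2$. There are unirational surfaces of general type, with $c_1^2$
  and $\chi$ tending to infinity, whose canonical maps are generically
  finite inseparable morphisms onto rational surfaces.
  They can be chosen without pencils of arithmetic genus below any given
  bound.
\end{Quoted}

Over the complex numbers, a minimal surface of general type satisfies
$c_1^2\leq9\chi$, and Miyaoka bounded the number of its disjoint
$(-2)$-curves.
In positive characteristic, Shepherd-Barron \cite{sb} showed that
exceeding a larger bound forces the surface to be uniruled.

\begin{Quoted}[Theorems \ref{bmy} and \ref{minustwo}]
  Let $p=2$. There is a minimal surface of general type with $\chi=1$ and
  $c_1^2=14$.
  There are also uniruled and non-uniruled minimal surfaces of general
  type whose maximal number of disjoint $(-2)$-curves lies strictly between
  the bounds of Miyaoka and Shepherd-Barron.
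\end{Quoted}

In characteristic zero, both $h^{01}=h^1(\OO_X)$ and
$h^{10}=h^0(\Omega^1_X)$ equal the dimension of the Albanese variety.
In general, the excess of $h^{01}$ over this dimension measures how far
the Picard scheme is from being reduced.

\begin{Quoted}[Theorems \ref{picard} and \ref{symmetry}]
  Let $p=2$ and $q\geq2$. There are uniruled surfaces of general type, all
  with the same $q$-dimensional Albanese and Picard variety, for which
  $h^{01}$, $h^{10}$ and $h^{10}-h^{01}$ tend to infinity.
\end{Quoted}

For $h^{01}$ and $h^{10}$ the proof is valid for all $p$, and it does not
use Section \ref{covers}.
\medskip

Finally, a complex surface of general type has no vector fields.
Counter-examples in positive characteristic are due, among others, to Lang
\cite{lang} and, in the non-uniruled case, to Shepherd-Barron \cite{sb}.

\begin{Quoted}[Theorem \ref{fields}]
  Let $p=2$. There are surfaces of general type with non-zero global vector
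  fields and with $c_1^2$ and $\chi$ tending to infinity.
  One can take all of them uniruled, or all of them non-uniruled.
\end{Quoted}

As a supplement, we show in Theorem \ref{odd} that the same idea gives
non-uniruled examples with ample canonical class for every $p$.
Their existence for $p>2$ is a question of Tziolas
\cite[Problem 11.1]{tz}, to which we know no earlier answer.
\medskip

Several ingredients are not ours.
For $p=2$, the surfaces above are instances of Liedtke's quotients,
described from the opposite side of Frobenius.
The curves of Section \ref{forms}, the singularity in Theorem \ref{bmy}
and the K\"unneth computation in Theorem \ref{symmetry} follow \cite{li1}.
Equations of this shape go back to Raynaud \cite{ray}, see also Takeda
\cite{ta}, and Mumford \cite{mu} first made rational forms regular by
passing to a cover.
The link between exact forms and $H^1(\OO)$ is Serre's \cite{se}.
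Nodal inseparable double planes are well known \cite{bl,sh}, and the
factorisation of the canonical map through a double cover appears in
\cite{li1,li2}.
For elliptic surfaces, very non-reduced Picard schemes in all positive
characteristics can be found in \cite{li3}.
What we add is the direct construction of the $1$-forms, which replaces
the Hodge-theoretic computations of \cite{li1}, and the choice of a cube
for $a$, which makes the vector field regular.
No result of \cite{li1} is used.

\section{Exact forms}
\label{forms}

We work over an algebraically closed field $k$ of characteristic $p>0$.
For a surface of general type, $c_1^2$ refers to the minimal model.

\begin{Lemma}
  \label{primitive}
  Let $u$ be a rational function on a smooth curve, and suppose that $du$
  has order $i-1\geq0$ at a point $P$.
  Then $p\nmid i$, and after adding a $p$-th power to $u$ we have $u=x^i$
  for a formal parameter $x$ at $P$.
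  In particular, $u$ becomes regular at $P$.
\end{Lemma}

\begin{proof}
As long as $p$ divides $\ord_Pu$, we raise this order by subtracting a
$p$-th power.
The process stops since $\ord_Pu\leq i$.
Then $\ord_Pu$ is prime to $p$, hence equal to $i$, and we extract an
$i$-th root.
\end{proof}

\begin{Lemma}[Serre]
  \label{serre}
  If a smooth projective variety $X$ has $r$ linearly independent
  $1$-forms that are Zariski locally differentials of regular functions,
  then $h^1(\OO_X)\geq r$.
\end{Lemma}

\begin{proof}
In the exact sequence $0\to\OO_X\to\OO_X\to d\OO_X\to0$, the first map is
the $p$-th power, which is bijective on $H^0(\OO_X)=k$.
So $H^0(d\OO_X)$ injects semilinearly into $H^1(\OO_X)$.
\end{proof}

\subsection*{Artin--Schreier curves}
Let $p=2$ and $q\geq2$, and let $C_q$ be the smooth projective curve
$y^2+y=x^{2q+1}$ of genus $q$.
The function $x$ has a single pole $P$ and is \'etale elsewhere, so
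$$
  (dx)\,=\,(2q-2)\,P .
$$
If $h\in k[x]$ is separable of degree $\lfloor(q-1)/2\rfloor$, then
$d(xh^2)=h^2dx$ has order $2q-2-4\deg h\in\{0,2\}$ at $P$.
Thus $C_q$ also carries a regular exact form all of whose zeros are double.

\section{Singularities of inseparable double covers}
\label{covers}

In this section $p=2$.
We recall the standard formulae for double covers and apply them to three
singularities.

Let $Y$ be a smooth projective surface, let $f\in k(Y)$ be a non-square,
and let $\pi:X'\to Y$ be the normalisation of $Y$ in the extension $z^2=f$.
A normal surface is Cohen--Macaulay, so $\pi$ is flat.
Locally, $X'$ is therefore given by
$$
  \zeta^2\,=\,\varphi,\qquad\mbox{where }\ \zeta=hz+h_0,\quad
  \varphi=h^2f+h_0^2,\quad h,h_0\in k(Y).
$$
The functions $h$ are local equations of a divisor $N$.
The singular points of $X'$ lie exactly over the zeros of
$d\varphi=h^2df$.
These are isolated by normality, so that $(df)=-2N$.
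Conversely, such an equation is normal if $d\varphi$ has isolated zeros.
As for every flat double cover \cite[Section 0.1]{cd},
\begin{equation}
  \label{sequence}
  0\to\OO_Y\to\pi_*\OO_{X'}\to\OO_Y(-N)\to0,\qquad
  \omega_{X'}\cong\pi^*\OO_Y(K_Y+N),
\end{equation}
whence
\begin{equation}
  \label{invariants}
  \chi(\OO_{X'})=2\chi(\OO_Y)+\tfrac12N(K_Y+N),\qquad
  K_{X'}^2=2(K_Y+N)^2 .
\end{equation}
The derivation $\partial_z$ of $k(X')$ over $k(Y)$ equals
$h\,\partial_\zeta$.
So for $a\in k(Y)^\times$,
\begin{equation}
  \label{regular}
  a\,\partial_z\ \mbox{ is regular on $X'$ if $N+(a)$ is effective.}
\end{equation}

Let $\sigma$ be the blow-up of $Y$ in a zero of $d\varphi$, and let $2m$ be
the order of $d\varphi$ along the exceptional curve $E$.
Then $N$ and $K_Y+N$ are replaced by
\begin{equation}
  \label{blowup}
  \sigma^*N-mE\qquad\mbox{and}\qquad\sigma^*(K_Y+N)-(m-1)E .
\end{equation}
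By (\ref{invariants}), $\chi$ drops by $m(m-1)/2$ and $K^2$ drops by
$2(m-1)^2$.
A zero of $d\varphi$ with $\varphi_{xy}\neq0$ gives a node, because
$\varphi$ is then a square plus $cxy$ with $c\neq0$, up to terms of order
at least $3$.
One blow-up with $m=1$ removes it.

We say that a singular point has \emph{type $(i,j)$} if
$\varphi=x^i+y^j$ in formal coordinates.

\begin{Proposition}
  \label{singularities}
  \begin{enumerate}
  \item Type $(3,3)$ is a Du Val singularity $D_4$.
  \item Type $(5,5)$ is resolved by one blow-up with $m=2$ and five with
    $m=1$.
  \item Type $(3,7)$ is resolved by a blow-up with $m=1$, followed by a
    blow-up with $m=2$ centred on the first exceptional curve.
  \end{enumerate}
  In the last two cases, $\chi$ drops by $1$ and $K^2$ drops by $2$.
\end{Proposition}

\begin{proof}
For $i=j=2m+1$, put $y=xs$.
Then $\varphi=x^{2m}\cdot x(1+s^i)$, and the second chart is symmetric.
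So $i$ nodes remain on $E$.
If $i=3$, all four blow-ups have $m=1$, so the resolution is crepant, and
its graph is $D_4$.

For $x^3+y^7$, put first $x=yx_1$ and then $x_1=yx_2$:
$$
  x^3+y^7=y^2\,(yx_1^3+y^5),\qquad yx_1^3+y^5=y^4\,(x_2^3+y).
$$
The differential of $yx_1^3+y^5$ vanishes on $y=0$ only at $x_1=0$, and
that of $x_2^3+y$ vanishes nowhere.
In the two remaining charts, $y=xy_1$ and $y=x_1y_2$, the new functions are
$x+x^5y_1^7$ and $y_2+x_1y_2^5$.
Their differentials are non-zero at the origin.
\end{proof}

\section{The surfaces}

We start from the following data:
\begin{enumerate}
\item a smooth projective curve $C$ of genus $q\geq2$ and a function
  $u\in k(C)$ such that $du$ is regular and non-zero,
\item a curve $F$ of genus $g$, which is either $\PP^1$ with coordinate $t$
  or, for $p=2$, the elliptic curve $s^2+s=t^3$,
\item a non-constant polynomial $a\in k[t]$.
\end{enumerate}
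For both choices of $F$, the function $t$ has a single pole $\infty$, and
$dt$ has no zeros.
Let $X'$ be the normalisation of $Y:=C\times F$ in the extension
\begin{equation}
  \label{equation}
  z^p\,=\,u+t\,a(t)^p ,
\end{equation}
and let $X$ be a resolution of $X'$.
Where Proposition \ref{singularities} applies, we use the resolution given
there.
By Lemma \ref{primitive}, we may take $u$ regular near any given point of
$C$, at the cost of adding a function on $C$ to $z$.
The differential $du+a^pdt$ of the right hand side then has only isolated
zeros, so (\ref{equation}) is an equation for $X'$ where $t\neq\infty$.

\subsection*{The fibration over $C$}

\begin{Lemma}
  \label{generaltype}
  A smooth projective surface is of general type if it is fibred over a
  curve of genus at least $2$ with integral general fibre $\Phi$ of
  arithmetic genus at least $2$.
\end{Lemma}

\begin{proof}
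Every integral curve of arithmetic genus at most $1$ lies in a special
fibre.
In particular, this holds for $(-1)$-curves, so we may assume that the
surface is minimal.
By the Enriques classification \cite{bm,ba}, a minimal surface not of
general type is covered by integral curves of arithmetic genus at most $1$,
or has $K\equiv0$.
We have just excluded the first case, and $K\cdot\Phi>0$ excludes the
second.
\end{proof}

\begin{Proposition}
  \label{fibration}
  \begin{enumerate}
  \item If $a$ has at least two distinct zeros on $F$, then $X$ is of
    general type.
  \item If $g=0$, then $X$ is uniruled, with Albanese and Picard variety
    $\Jac(C)$.
  \item If $g=1$, then $X$ is not uniruled.
  \end{enumerate}
\end{Proposition}

\begin{proof}
A general fibre of $X\to C$ is a finite flat cover of $F$, with affine
equation $z^p=c+ta^p$ for some $c\in k$.
It is integral because $ta^p$ is not a $p$-th power, and it is singular
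above each zero of $a$.
Under the hypothesis of (1) its arithmetic genus is thus at least $2$, and
Lemma \ref{generaltype} applies.

If $g=0$, then $k(X)$ is contained in $k(C)^{1/p}(t^{1/p})$, the function
field of a ruled surface.
The general fibre is rational, with parameter $(z-c^{1/p})/a=t^{1/p}$.
So the Albanese map contracts it and factors through $C$.
Hence the Albanese variety is $\Jac(C)$, and so is its dual.

If $g=1$, then $X$ is generically finite over $C\times F$, which contains
no rational curves.
\end{proof}

\subsection*{Invariants in characteristic $2$}

\begin{Proposition}
  \label{numbers}
  Let $p=2$, let $A$ be the number of zeros of $a$ on $F$, counted with
  multiplicity, and put $e:=(q-1)(A+g-1)$. Then
  $$
    N=C\times(A+1-g)\infty,\qquad \chi(\OO_{X'})=e,\qquad K_{X'}^2=8e,
  $$
  and $K_Y+N$ has bidegree $(2q-2,\,A+g-1)$.
  There is one singular point for each pair of a zero of $du$ and a zero of
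  $a^2dt$.
  If their orders are $i-1$ and $j-1$, it has type $(i,j)$.
\end{Proposition}

\begin{proof}
The form $a^2dt$ has $2A$ zeros, hence a pole of order $2(A+1-g)$ at
$\infty$.
This gives $N$, and the invariants follow from (\ref{invariants}).
The form $h^2(du+a^2dt)$ has no zero along $C\times\infty$.
Elsewhere it vanishes where both $du$ and $a$ do, and we apply Lemma
\ref{primitive} to $u$ and to $ta^2$.
\end{proof}

\section{Examples with small invariants}

Throughout this section $p=2$.

\subsection*{The inequality $c_1^2\leq9\chi$}

\begin{Theorem}
  \label{bmy}
  There is a minimal surface of general type with $\chi=1$ and $c_1^2=14$.
\end{Theorem}

\begin{proof}
Take $C=C_3$, $u=x$, $F=\PP^1$ and $a=t^2$.
Then $e=2$, and the only singular point lies over $(P,0)$ and has type
$(5,5)$.
So $\chi(\OO_X)=1$ and $K_X^2=14$.

By (\ref{blowup}), $K_X$ is the pull-back of $\sigma^*(K_Y+N)-E$.
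Choose $D\in|K_C|$ not containing $P$.
The divisors $D\times F+C\times0$ and $4P\times F+C\times\infty$ belong to
$|K_Y+N|$ and pass through $(P,0)$.
They give two members of $|\sigma^*(K_Y+N)-E|$ without common component.
Hence $K_X$ is nef, and $X$ is minimal of general type.
\end{proof}

\subsection*{Disjoint $(-2)$-curves}
The two bounds considered in \cite{li1} are Miyaoka's
$\frac19(3c_2-c_1^2)$ and Shepherd-Barron's $c_1^2+\frac12c_2$.

\begin{Theorem}
  \label{minustwo}
  There are uniruled and non-uniruled minimal surfaces of general type
  whose maximal number of disjoint $(-2)$-curves lies strictly between
  these bounds.
\end{Theorem}

\begin{proof}
Take $C=C_2$ and $u=x$.
Put $a=t(t+1)$ if $g=0$, and $a=t$ if $g=1$.
Then $a$ has two simple zeros, $e=1+g$, and $X'$ has two singular points,
both $D_4$.
As $K_Y+N$ is ample, $X$ is minimal and its only $(-2)$-curves are the
eight exceptional ones.
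The largest number of disjoint ones is $6$.
We have $c_1^2=8e$, and $c_2=4e$ by Noether's formula, so the bounds are
$4e/9$ and $10e$.
By Proposition \ref{fibration}, $X$ is uniruled exactly when $g=0$.
\end{proof}

\section{Unbounded families}

\subsection*{Picard schemes and global $1$-forms}
Here $p$ is arbitrary.
For $p=2$, Section \ref{forms} provides a curve as in the next theorem for
every $q\geq2$.

\begin{Theorem}
  \label{picard}
  Let $C$ be a curve of genus $q\geq2$ with a non-zero regular exact form
  $du$.
  For each $n\geq2$ there is a uniruled surface of general type $X_n$ with
  Albanese and Picard variety $\Jac(C)$ such that
  $$
    h^0(\Omega^1_{X_n})\,\geq\,pn+1\qquad\mbox{and}\qquad
    h^1(\OO_{X_n})\,\geq\,n+1 .
  $$
\end{Theorem}

\begin{proof}
Take $F=\PP^1$ and $a$ separable of degree $n$.
By Proposition \ref{fibration}, only the inequalities remain to be shown.
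The rational $1$-forms on $X_n$ are generated by $du$, $dt$ and $dz$,
subject to the single relation $du=-a^pdt$.
So $dt\neq0$, and the forms
$$
  t^j\,dt\,=\,-\frac{t^j}{a^p}\,du,\qquad 0\leq j\leq pn,
$$
are linearly independent over $k$.
The left hand side is regular where $t\neq\infty$.
The right hand side is regular where $a\neq0$, including $t=\infty$.
These two open sets cover $X_n$, which proves the first inequality.

For $j=pi$ with $0\leq i\leq n$, the two sides are the differentials of
$t^{pi+1}$ and of $-(t^i/a)^p\,u$.
Since $u$ can be taken regular near any given point of $C$, these $n+1$
forms are locally differentials of regular functions.
Lemma \ref{serre} gives the second inequality.
\end{proof}

\subsection*{Failure of Hodge symmetry}

\begin{Theorem}
  \label{symmetry}
  Let $p=2$ and $q\geq2$.
  The surfaces $X_n$ can be chosen with $h^{01}(X_n)=q+n$, so that
  $h^{10}(X_n)-h^{01}(X_n)\geq n+1-q$.
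\end{Theorem}

\begin{proof}
On $C_q$, choose $du$ with double zeros only.
All singular points then have type $(3,3)$ and are rational, so we may
compute $h^{01}$ on $X'$.
By the K\"unneth formula, $\OO_Y(-N)=\OO_C\boxtimes\OO_{\PP^1}(-n-1)$ has
$h^0=0$ and $h^1=n$.
Since $h^1(\OO_Y)=q$ and $h^2(\OO_Y)=0$, the claim follows from
(\ref{sequence}).
\end{proof}

\subsection*{Vector fields}

\begin{Theorem}
  \label{fields}
  Let $p=2$. There is a sequence of minimal surfaces of general type, each
  with a non-zero global vector field, along which $c_1^2$ and $\chi$ tend
  to infinity.
  One can take all of them uniruled, or all of them non-uniruled.
\end{Theorem}

\begin{proof}
Take $C=C_2$, $u=x$ and $a=b^3$, where $b\in k[t]$ is separable with
$r\geq2$ zeros on $F$.
By Proposition \ref{fibration}, $X$ is of general type, and it is uniruled
exactly when $g=0$.
We have $e=3r+g-1$, and there are $r$ singular points, all of type $(3,7)$.
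Thus
$$
  \chi(\OO_X)=2r+g-1,\qquad K_X^2=22r+8g-8 .
$$
The divisor
$$
  N+(a)\,=\,C\times\bigl(3\,(b)_0+(1-g)\infty\bigr)
$$
is effective and has multiplicity $3$ at each point to be blown up.
By (\ref{blowup}) and Proposition \ref{singularities}, the first
exceptional curve enters it with coefficient $3-1=2$, and the second with
coefficient at least $2-2=0$.
So it stays effective, and $a\,\partial_z$ is regular on $X$ by
(\ref{regular}).

On the minimal model, this vector field is regular outside finitely many
points, hence everywhere.
The minimal model has the same $\chi$ and has $c_1^2\geq K_X^2$.
Now let $r$ tend to infinity.
\end{proof}

\begin{Remark}
  These are not the surfaces used for this theorem in \cite{li1}.
  The proof of Proposition 7.4 there (arXiv version) takes a non-zero
  anticanonical section on a blow-up of the product.
  We could not follow this step, since a non-trivial blow-up of a product
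  of elliptic curves has no such section.
\end{Remark}

\subsection*{The canonical map}

\begin{Theorem}
  \label{canonical}
  Let $p=2$. For each $n\geq4$ there is a unirational minimal surface of
  general type with $c_1^2=2(n-3)^2$ and $\chi=2+n(n-3)/2$ whose canonical
  map is a generically finite, purely inseparable morphism of degree $2$
  onto a surface isomorphic to $\PP^2$.
  Every pencil of curves on it has arithmetic genus at least $(n-1)/2$.
\end{Theorem}

\begin{proof}
Let $X'$ be the double plane
$$
  z^2\,=\,x_0^{2n-1}x_1+x_1^{2n-1}x_2+x_2^{2n-1}x_0 .
$$
In each of the three standard charts, the right hand side is
$\varphi=x^{2n-1}y+y^{2n-1}+x$.
If $\varphi_x=x^{2n-2}y+1$ vanishes, then $x\neq0$, and so
$\varphi_{xy}=x^{2n-2}\neq0$.
Thus $X'$ has only nodes, and $\OO(N)=\OO(n)$.
On the minimal resolution $X$, the canonical sheaf is the pull-back of
$\OO(n-3)$.
Hence $X$ is minimal of general type, with invariants given by
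(\ref{invariants}).
It is unirational because $k(X)\subset k(\sqrt{x},\sqrt{y})$.

Twisting (\ref{sequence}) by $\OO(n-3)$ gives
$H^0(\omega_X)=H^0(\PP^2,\OO(n-3))$, since $\OO(-3)$ has no sections.
So the canonical map is the inseparable morphism $X\to\PP^2$ followed by a
Veronese embedding.

A moving curve $D$ of a pencil satisfies $D^2\geq0$ and is not contracted
in $\PP^2$.
Therefore $2p_a(D)-2\geq K_X\cdot D\geq n-3$.
\end{proof}

\subsection*{Vector fields in arbitrary characteristic}
This last result is a supplement, and none of the above depends on it.

\begin{Theorem}
  \label{odd}
  For every $p$ there is a smooth non-uniruled surface with ample canonical
  class and a non-zero global vector field.
\end{Theorem}

\begin{proof}
Let $C$ be a curve $y^p-y=x^m$ with $p\nmid m$ and genus $q\geq2$, and let
$u=x$.
Then $du$ is regular with a single zero $P$, of order $n-1$, where
$n=2q-1$.
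By Lemma \ref{primitive}, $n$ is prime to $p$.
Let $F$ be a supersingular elliptic curve, so that its invariant
differential is an exact form $dw$.
Choose a non-constant $b\in k(F)$ with simple zeros.
Let $X'$ be the normalisation of $C\times F$ in $z^p=u+b^{pn}w$, and put
$\delta=b^n\partial_z$.

Locally we may take $u$ and $w$ regular.
Near the poles of $b$ we use the equation $(z/b^n)^p=w+b^{-pn}u$.
We see that $X'$ is smooth and $\delta$ is regular, except over the points
$(P,Q)$ with $b(Q)=0$.
There, Lemma \ref{primitive} gives a formal equation $z^p=x^n+y^{pn+1}$,
and $\delta$ is a unit times $y^n\partial_z$.

Let $X$ be the weighted blow-up of these points given by
$(x,y,z)=(\epsilon^p\xi,\epsilon\eta,\epsilon^n\zeta)$.
Locally it is the quotient of
$$
  \zeta^p=\xi^n+\epsilon\,\eta^{pn+1},\qquad(\xi,\eta,\zeta)\neq0,
$$
by $\GG_m$, acting on $(\xi,\eta,\zeta,\epsilon)$ with weights
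$(p,1,n,-1)$.
The derivatives in $\xi$ and $\epsilon$ show that this threefold is smooth.
The action is free, because $\eta=0$ forces $\xi\zeta\neq0$, and $p$ and
$n$ are coprime.
So $X$ is smooth, and the invariant vector field
$\eta^n\partial_\zeta=y^n\partial_z$ descends to it.

A general fibre over $C$ is integral and singular above each of the at
least two zeros of $b$.
By Lemma \ref{generaltype}, $X$ is of general type.
Its only rational curves are those contracted in $C\times F$, namely the
exceptional curves $\zeta^p=\xi^n$, and these are singular.
So $X$ is not uniruled and contains no $(-1)$- or $(-2)$-curves.
Hence $K_X$ is ample.
\end{proof}

\end{document}
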